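\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathbf{Shv}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
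\newcommand{\coind}{\mathrm{coind}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{$G$-spectra away from the order of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order $|G|$ of a compact Lie group is the least common multiple of
the orders of its finite Weyl groups. We show that for every $G$, once
$|G|$ is inverted, the symmetric monoidal category of genuine
$G$-spectra is a category of sheaves over the space of subgroups with
finite Weyl group, with stalks consisting of Weyl-equivariant spectra
for abelian groups. No rationalization is involved, and all blocks are
covered. As consequences, the category depends only on discrete root
data, and it admits Adams operations.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{Introduction}
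If $G$ is finite and its order is inverted, the category $\Sp^G$ of
genuine $G$-spectra is the product of the categories of spectra with
an action of $W_G(H)=N_G(H)/H$, one for each conjugacy class of
subgroups. This is Maschke's theorem for equivariant stable homotopy
theory \cite{GM,Wimmer}.

For compact Lie groups, comparable descriptions have been sought
rationally and one block at a time. Greenlees \cite{Gwf} identifies
the rational blocks in which all Weyl groups are finite with
categories of equivariant sheaves. The block of a maximal torus is
treated in \cite{Gtoral,BGK}, and blocks mixing the two behaviours
have been worked out in small rank \cite{Gmixed,GSp2}.

We prove a Maschke theorem for all compact Lie groups. Call a subgroup
{\em Weyl-finite} if its Weyl group is finite, and write $\Phi G$ for
the space of conjugacy classes of such subgroups. By a theorem of tom
Dieck \cite{tDfinite}, the number
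$$|G|=\mathrm{lcm}\,\{\,|W_G(H)| : (H)\in \Phi G\,\}$$
is finite. It is the usual order for a finite group, it is $1$ for a
torus, and it is $6$ for $SO(3)$. We show that after inverting this
one integer, the whole of $G$-equivariant stable homotopy theory is
assembled from that of abelian groups, by taking objects equivariant
for finite groups and forming sheaves over $\Phi G$. The statement is
over the sphere spectrum, so it retains all torsion information at the
primes not dividing $|G|$.

\subsection{The model}
Fix a subring $\Lambda\subseteq\Q$ containing $1/|G|$. All spectra
will be $\Lambda$-local. A subgroup $K$ is {\em cotoral} in $H$ if it
is normal and $H/K$ is a torus.

Let $H$ be Weyl-finite, with commutator subgroup $P_H$. The finite
group $W_H=W_G(H)$ acts on the abelian group $A_H=H/P_H$. The {\em
roots} of $H$ are the characters of $A_H$ of infinite order occurring
in $\fg^{P_H}\otimes\C$, where $\fg$ is the Lie algebra of $G$. Each
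root $\alpha$ has a reflection $s_\alpha\in W_H$
(Lemma \ref{lem:roots}). The stalk of the model at $H$ is the full
subcategory
$$\cC_H\subseteq \Sp^{A_H\rtimes W_H}$$
of spectra $X$ such that
\begin{itemize}
\item $\Phi^KX=0$ unless $K$ is a cotoral subgroup of $A_H$, and
\item $s_\alpha$ acts trivially on $\pi_*\Phi^KX$ whenever
$K\subseteq\ker\alpha$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $G$ be any compact Lie group, and enumerate $\Phi G$. One may
choose representatives $H_1,H_2,\ldots$ and, for all but finitely many
$j$, an index $\pi(j)<j$ with $H_j\subseteq H_{\pi(j)}$ and
$N_G(H_j)\subseteq N_G(H_{\pi(j)})$, so that there is an equivalence of
symmetric monoidal $\infty$-categories
$$\Sp^G\;\simeq\;\Shv(\Phi G;\cC):=\colim_n\;
\cC_{H_1}\times\cdots\times\cC_{H_n}.$$
The transition functor adjoins to $(X_1,\ldots,X_{j-1})$ the object of
$\cC_{H_j}$ obtained by pulling back $X_{\pi(j)}$. The same holds for
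the factor of $\Sp^G$ given by any clopen subset of $\Phi G$.
\end{thm}

The colimit is one of presentable categories; Section \ref{sec:sheaves}
gives the details. In concrete terms, a finite $G$-spectrum is a family
of finite objects $X_j\in\cC_{H_j}$, its stalks, all but finitely many
of which are identified with the pullback of $X_{\pi(j)}$. No prime
dividing $|G|$ can be spared (Remark \ref{rem:sharp}).

The first consequence is a formula for maps. Write $e_A$ for the
idempotent of the Burnside ring of $A$ supported on the cotoral
subgroups.

\begin{cor}\label{cor:maps}
For finite $G$-spectra $X$ and $Y$ there is an isomorphism of graded
$\Lambda$-modules
$$[X,Y]^G_*\;\cong\;\bigoplus_{(H)\in\Phi G}
\left(e_{A_H}[\Phi^{P_H}X,\Phi^{P_H}Y]^{A_H}_*\right)^{W_H}.$$
\end{cor}

The model uses the semidirect product $A_H\rtimes W_H$, although
$N_G(H)/P_H$ is often a non-split extension. Thus $\Sp^G$ is determined
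by discrete data over $\Phi G$: character groups, finite groups acting
on them, and roots. For example, $O(2)$ and $Pin(2)$ have equivalent
symmetric monoidal categories of spectra away from $2$. The category
also acquires symmetries which the group does not have.

\begin{cor}\label{cor:adams}
For each $q\geq 1$ prime to $|G|$ there is a colimit-preserving
symmetric monoidal functor $\Psi^q:\Sp^G\lra\Sp^G$ such that
$$\Phi^K\Psi^qX\simeq\Phi^{K^{(q)}}X\qquad\mbox{and}\qquad
\res^G_{\bT}\Psi^qX\simeq [q]^*\res^G_{\bT}X .$$
Here $K^{(q)}$ is the closed subgroup generated by the commutators and
$q$th powers in $K$, and $[q]$ is the $q$th power map of a maximal
torus $\bT$.
\end{cor}

These are genuine equivariant counterparts of Sullivan's unstable Adams
operations on classifying spaces \cite{Sullivan}.

\subsection{Strategy}
Part 1 is group theory. Near a Weyl-finite subgroup $H$, every subgroup
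$K$ of $H$ has the central torus of $H$ as a maximal torus of its
centralizer $C$. As a result, the relevant part of $(G/N_G(H))^K$ is
the space of maximal tori of $C$, which is acyclic away from $|G|$.

Part 2 constructs the model. The main point is that extension classes
are invisible, and that this can be arranged naturally.

In Part 3 acyclicity shows that restriction to $N_G(H)$ is fully
faithful over a neighbourhood of $H$, and identifies the image. The
description of the image is uniform over the neighbourhood. This lets
us spread the entire stalk category over the neighbourhood by a
symmetric monoidal functor, and these functors assemble to the
equivalence.

\subsection{Relationship to other work}
The main theorem of \cite{Gwf} is the case of Theorem \ref{thm:main} in
which $\Lambda=\Q$ and all the groups $A_H$ in the block are finite; see
Subsection \ref{subsec:wf}. We have taken the idea of a component
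structure from that paper. Its proof uses adelic cubes and formality,
which play no part here.

The picture of a general rational block as a sheaf over part of
$\Phi G$ with torus-like fibres is proposed by Greenlees in
\cite{Gblocks}, which also proves upper semicontinuity of normalizers,
a form of Lemma \ref{lem:dense}(a). For rational spectra in the block
of the maximal torus, full faithfulness of restriction to the
normalizer and the role of the reflection subgroups are due to him
\cite{Gtoral}. Colimits of categories of equivariant spectra are used
for profinite groups in \cite{BBB}.

The theorem takes spectra for abelian groups as its building blocks.
Rationally, tori have the algebraic model of \cite{GS}. We do not
discuss the naturality of that model, and so do not claim the abelian
model $\cA(G)$ of the conjecture recalled in \cite{Gwf}.

\subsection{Conventions}\label{subsec:conv}
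Subgroups are closed, and $H_e$ is the identity component. Categories
are $\infty$-categories, a {\em tensor functor} is symmetric monoidal
and preserves colimits, and `finite' means compact. We write $\bS$ for
the sphere and $\bD$ for duality.

We use the following standard facts \cite{LMS}. The objects
$\bD(G/L_+)$ are compact dualizable generators of $\Sp^G$. Geometric
fixed points give jointly conservative tensor functors
$\Phi^K:\Sp^G\to\Fun(BW_G(K),\Sp)$ extending fixed points of spaces,
and $\Phi^K\theta^*\simeq\Phi^{\theta(K)}$, compatibly with the actions,
for any homomorphism $\theta$. The {\em isotropy} of $X$ is the set of
$K$ with $\Phi^KX\neq0$. If $P$ is normal in $N$, then $\Phi^P$
identifies the $N$-spectra whose isotropy groups all contain $P$ with
$\Sp^{N/P}$.

The {\em mark} of $a\in\pi_0^G\bS$ at $K$ is the degree of $\Phi^Ka$.
The {\em support} of an idempotent $e$ is the set of subgroups where
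its mark is $1$, and $e\Sp^G$ consists of the spectra with isotropy in
the support. Each $K$ is cotoral in a Weyl-finite subgroup, whose class
$\omega(K)\in\Phi G$ is well defined (Lemma \ref{lem:omega}). We need
tom Dieck's description of the Burnside ring
(\cite{tDfinite}, \cite[Chapter 5]{tD}, \cite[V.2]{LMS}):
\begin{quote}
With the topology from the Hausdorff metric, $\Phi G$ is a countable
compact Hausdorff space. The marks at $K$ and $\omega(K)$ agree. Marks
embed the integral Burnside ring in the ring $C(\Phi G,\Z)$ of
continuous functions, with cokernel annihilated by $|G|$.
\end{quote}
With our coefficients, therefore, $\pi_0^G\bS=C(\Phi G,\Lambda)$, and a
clopen set $U\subseteq\Phi G$ gives an idempotent $e_U$ with support
$\omega^{-1}(U)$.

\subsection{Contents}
Section \ref{sec:nbhd} studies neighbourhoods in $\Phi G$, and Section
\ref{sec:roots} extracts the discrete data. Sections \ref{sec:ext} and
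\ref{sec:sheaves} construct the stalks and the category of sheaves.
Section \ref{sec:local} proves the local theorem, Section
\ref{sec:assembly} proves Theorem \ref{thm:main} and its corollaries,
and Section \ref{sec:examples} gives examples.

\part{Subgroups with finite Weyl group}

\section{Small neighbourhoods}\label{sec:nbhd}

For a Weyl-finite subgroup $H$ we use the notation
$$N=N_G(H),\quad W=N/H,\quad P=P_H,\quad A=H/P,\quad
\Gamma=N/P,\quad T=Z(H)_e .$$
For a second subgroup $H'$ we add primes.

\subsection{Central tori}
The first lemma is well known.

\begin{lemma}\label{lem:omega}
A subgroup $H$ is Weyl-finite if and only if $C_G(H)_e=Z(H)_e$. The
Weyl-finite subgroups in which $K$ is cotoral are exactly the groups
$KT$ with $T$ a maximal torus of $C_G(K)$, and then $T=Z(KT)_e$.
\end{lemma}

\begin{proof}
The Lie algebra of $W_G(H)$ is $(\fg/\fh)^H=\fg^H/\fh^H$, which gives
the first statement. If $T$ is a maximal torus of $C_G(K)$ then
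$\fg^{KT}=(\fg^K)^T=\ft$. So $KT$ is Weyl-finite with central torus
$T$, and $K$ is cotoral in it.

Conversely, let $K$ be cotoral in a Weyl-finite $H$, and put
$T=Z(H)_e$. Since $H$ acts trivially on the Lie algebra of $H/K$,
averaging shows that $\ft=\fh^H$ maps onto it. Hence $H=KT$, and
$(\fg^K)^T=\fg^H=\ft$ shows that $T$ is a maximal torus of $C_G(K)$.
\end{proof}

\begin{lemma}\label{lem:pi0}
If $H$ is Weyl-finite, every prime dividing $|\pi_0A|$ divides $|G|$.
\end{lemma}

\begin{proof}
If $p$ divides $|\pi_0A|$ then $H$ has a normal subgroup $K$ of index
$p$. The marks at $K$ and $H$ are congruent mod $p$. If $p$ does not
divide $|G|$ then marks mod $p$ separate the points of $\Phi G$, so
$\omega(K)=(H)$. Since $\dim K=\dim H$, this makes $K$ conjugate to
$H$, which is impossible as $K$ has fewer components.
\end{proof}

\subsection{Dense subgroups}
Give $G$ a bi-invariant metric. A subgroup $H'\subseteq H$ is {\em
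$\epsilon$-dense} if every point of $H$ is within $\epsilon$ of $H'$.

\begin{lemma}\label{lem:dense}
Let $H$ be Weyl-finite. There is an $\epsilon>0$ such that for every
$\epsilon$-dense Weyl-finite subgroup $H'\subseteq H$:
\begin{enumerate}
\item[(a)] if $g^{-1}H'g\subseteq H$ then $g\in N$; in particular
$N'\subseteq N$;
\item[(b)] $C_G(P')=C_G(P)$;
\item[(c)] $T'=T$ and $H'P=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subgroup $L$ acts smoothly on a closed manifold, every
sufficiently dense subgroup of $L$ has the same fixed points as $L$.
Indeed, the proper isotropy groups fall into finitely many conjugacy
classes, so for small $\epsilon$ none of them is $\epsilon$-dense.

For the action of $H$ on $G/H$ this gives $(G/H)^{H'}=(G/H)^H=N/H$,
which is (a).

Given $\delta>0$, choose a finite $\delta/2$-dense subset of $P$
consisting of products of commutators. Approximating the entries of
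these commutators shows that $P'$ is $\delta$-dense in $P$ when
$\epsilon$ is small. The conjugation action of $P$ on $G$ now gives (b).

The conjugation action of $H$ on $G$ gives $C_G(H')=C_G(H)$, so $T'=T$
by Lemma \ref{lem:omega}. Finally, $T\subseteq H'$ maps onto $A_e$ by
averaging, and for small $\epsilon$ the group $H'$ meets every
component of $H$. Thus $H'$ maps onto $A$.
\end{proof}

A clopen neighbourhood $U$ of $(H)$ in $\Phi G$ is {\em small} if each
of its points has an $\epsilon$-dense representative in $H$, with
$\epsilon$ as in the lemma. By the Montgomery--Zippin theorem
\cite{MZ}, a subgroup close to $H$ is conjugated into $H$ by an element
close to $1$. Hence small neighbourhoods form a basis at $(H)$. By (a),
if $U$ is small then {\em every} subgroup of $H$ with class in $U$ is
$\epsilon$-dense.

\begin{prop}\label{prop:group}
Let $U$ be a small neighbourhood of $(H)$, and let $K\subseteq H$ have
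$\omega(K)\in U$. Put $C=C_G(K)_e$.
\begin{enumerate}
\item[(a)] The torus $T$ is maximal in $C$, the group $KP$ is cotoral
in $H$, and $C_G(K)=C_G(KP)$.
\item[(b)] We have $C\cap N=N_C(T)$ and $C\cap H=T$. Hence the Weyl
group $R_K=N_C(T)/T$ of $C$ is a subgroup of $W$, and $R_K=R_{KP}$.
\item[(c)] We have $\{g\in G: g^{-1}Kg\subseteq H\}=CN$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:omega}, the rank of $C$ is the dimension of the
centre of $\omega(K)$. This is $\dim T$ by Lemma \ref{lem:dense}(c).
Since $T\subseteq C$, it is a maximal torus. Thus $H'=KT\subseteq H$
represents $\omega(K)$, and Lemma \ref{lem:dense} applies to it. From
$KPT=H'P=H$ we see that $KP$ is cotoral in $H$. Since $T$ centralizes
$K$ we have $P'\subseteq K$, and so $C_G(K)\subseteq C_G(P')=C_G(P)$.

(b) The group $N$ normalizes $T$. Conversely, $N_C(T)$ normalizes $H'$
and so lies in $N$. An element of $C\cap H$ centralizes the maximal
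torus $T$ of the connected group $C$, and so lies in $T$.

(c) Elements of $CN$ clearly qualify. Suppose $g^{-1}Kg\subseteq H$.
Then $gTg^{-1}$ centralizes $K$, so it is a maximal torus of $C$. After
multiplying $g$ on the left by an element of $C$ we may suppose that
$g$ normalizes $T$. Then $g^{-1}H'g\subseteq H$, and $g\in N$ by Lemma
\ref{lem:dense}(a).
\end{proof}

\section{Roots and component structures}\label{sec:roots}

\subsection{Roots}
Let $H$ be Weyl-finite, with set of roots $\Delta$. For
$\alpha\in\Delta$ let $K_\alpha\subseteq H$ be the inverse image of
$\ker\alpha$. Then $H/K_\alpha$ is a circle.

\begin{lemma}\label{lem:roots}
The group $R_{K_\alpha}\subseteq W$ has order $2$, and its generator
$s_\alpha$ fixes $\ker\alpha$ pointwise. If $K$ is cotoral in $H$, then
$R_K$ is generated by the $s_\alpha$ with $K\subseteq K_\alpha$.
\end{lemma}

\begin{proof}
A cotoral subgroup $K$ contains $P$. So $\fg^K\otimes\C$ is the sum of
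the weight spaces of $\fg^P\otimes\C$ for the characters of $H/K$.
These characters form a torsion-free group, which restricts injectively
to $T$ because $H=KT$. The roots of $C_G(K)_e$ with respect to $T$ are
therefore the $\alpha\in\Delta$ with $K\subseteq K_\alpha$.

For $K=K_\alpha$ they are integer multiples of $\alpha$, hence are
$\pm\alpha$. So $R_{K_\alpha}$ has order $2$, and its generator is
represented by an element centralizing $K_\alpha$. If $K\subseteq
K_\alpha$ then $C_G(K_\alpha)_e\subseteq C_G(K)_e$, and $s_\alpha$ is
the reflection of $C_G(K)_e$ in the root $\alpha$. These reflections
generate its Weyl group.
\end{proof}

\begin{defn}
A {\em datum} $D=(A,W,\Delta)$ consists of an abelian compact Lie group
$A$, a finite group $W$ acting on $A$, and a set $\Delta$ of characters
of $A$, each equipped with an involution $s_\alpha\in W$ fixing
$\ker\alpha$ pointwise. We require $|W|$ and $|\pi_0A|$ to be units in
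$\Lambda$.

A {\em map} $\theta:D'\to D$ is a surjection $A'\to A$ with a compatible
homomorphism $W'\to W$, such that for each $\alpha'\in\Delta'$ there is
an $\alpha\in\Delta$ with $\theta(\ker\alpha')\subseteq\ker\alpha$ and
$\theta(s_{\alpha'})=s_\alpha$.
\end{defn}

By Lemmas \ref{lem:pi0} and \ref{lem:roots}, each Weyl-finite $H$ has a
datum $D_H$.

\begin{lemma}\label{lem:datamap}
If $H'\subseteq H$ and $(H')$ lies in a small neighbourhood of $(H)$,
the inclusion $N'\subseteq N$ induces a map $D_{H'}\to D_H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dense}, $A'\to A$ is onto and $\fg^{P'}=\fg^P$. Hence
each root $\alpha'$ is the pullback of a root $\alpha$, and
$K_{\alpha'}P=K_\alpha$. By Proposition \ref{prop:group}(a) the groups
$K_{\alpha'}$ and $K_\alpha$ have the same connected centralizer $C$.
Since $T'=T$, any element of $N_C(T)\setminus T$ represents both
$s_{\alpha'}$ and $s_\alpha$.
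\end{proof}

\subsection{Dissections}\label{subsec:dissect}
Let $\fX=\{x_1,x_2,\ldots\}$ be a countable compact Hausdorff space. (If
it is finite, all sequences below terminate.) A {\em dissection} is a
choice of clopen sets $U_i\ni x_i$ such that, for $i<j$, the set $U_j$
does not contain $x_i$ and is either contained in $U_i$ or disjoint
from it. Since $\fX$ has a basis of clopen sets, the $U_j$ may be
chosen in turn, inside any prescribed neighbourhoods.

Fix $n_0$ so that $U_1,\ldots,U_{n_0}$ cover $\fX$. For $j>n_0$ let
$\pi(j)$ be the largest $i<j$ with $U_j\subseteq U_i$. For $n\geq n_0$
the sets
$$V_i^n=U_i\setminus (U_{i+1}\cup\cdots\cup U_n),\qquad 1\leq i\leq n,$$
form a clopen partition of $\fX$. The step from $j-1$ to $j$ divides
just one part:
\begin{equation}\label{eq:split}
V^{j-1}_{\pi(j)}=V^j_{\pi(j)}\amalg U_j .
\end{equation}
Since $\bigcap_nV_i^n=\{x_i\}$, the sets $V_i^n$ form a neighbourhood
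basis at $x_i$. By compactness, a locally constant function is constant
on the parts of the $n$th partition for large $n$. Thus
\begin{equation}\label{eq:functions}
C(\fX,\Lambda)=\colim_n\Lambda^n .
\end{equation}

\begin{defn}
A {\em component structure} on $\fX$ is a dissection, together with a
datum $D_i$ for each $i$ and a map $\theta_j:D_j\to D_{\pi(j)}$ for each
$j>n_0$.
\end{defn}

A clopen set $\fX\subseteq\Phi G$ acquires a component structure as
follows. Choose a dissection with each $U_i$ a small neighbourhood of
$x_i$. Choose representatives $H_i$ of $x_i$ in turn, with
$H_j\subseteq H_{\pi(j)}$ for $j>n_0$; this is possible because $x_j\in
U_{\pi(j)}$. Take $D_i=D_{H_i}$, with the maps of Lemma
\ref{lem:datamap}.

\part{The model}

\section{Extensions of finite groups by abelian groups}\label{sec:ext}

\subsection{Cotoral spectra}
In this section an {\em extension} is an exact sequence $1\to
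A\to\Gamma\to W\to1$ of compact Lie groups, with $A$ abelian, $W$
finite, and $|W|$ and $|\pi_0A|$ units in $\Lambda$.

The order of $\pi_0\Gamma$ is invertible, so its Burnside ring has an
idempotent supported at the normal subgroup $\pi_0A$. The inflation
$e_\Gamma$ of this idempotent is supported on the subgroups of $A$
meeting every component, that is, on the cotoral subgroups of $A$. Put
$$\cT(\Gamma)=e_\Gamma\Sp^\Gamma .$$
The subgroup $A$ is understood in this notation. A {\em map of
extensions} is a homomorphism $\theta:\Gamma'\to\Gamma$ with
$\theta(A')=A$. It takes cotoral subgroups to cotoral subgroups. So
pullback followed by $e_{\Gamma'}$ is a tensor functor, which we write
as
$$\theta^*:\cT(\Gamma)\lra\cT(\Gamma').$$
These functors respect composition.

For $X\in\cT(\Gamma)$ the map $EW_+\wedge X\to X$ is an equivalence on
all geometric fixed points. Since $|W|$ is invertible, this gives
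\begin{equation}\label{eq:hom}
[X,Y]^\Gamma_*=([X,Y]^A_*)^W\qquad\mbox{for }X,Y\in\cT(\Gamma).
\end{equation}
Taking $W$-invariants is exact, so it follows that $X$ is a retract of
$W_+\wedge X=\ind_A^\Gamma\res^\Gamma_AX$.

If $K$ is cotoral in $A$ then $A=KA_e$ acts trivially on
$\pi_*\Phi^KX$. The subgroup $C_W(K)$ of elements of $W$ fixing $K$
pointwise therefore acts on $\pi_*\Phi^KX$.

\begin{lemma}\label{lem:kernel}
Let $\kappa:\tilde\Gamma\to\Gamma$ be a surjective map of extensions
which is the identity on $A$, and let $E$ be its kernel. Then
$\kappa^*$ is fully faithful. Its image consists of those $X$ for which
$E$ acts trivially on $\pi_*\Phi^KX$ for all cotoral $K$.
\end{lemma}

\begin{proof}
Full faithfulness follows from (\ref{eq:hom}), and the condition on the
image is clearly necessary.

The normal subgroup $E$ embeds in $\tilde W=\tilde\Gamma/A$ and
centralizes $A$. For $X\in\cT(\tilde\Gamma)$, averaging over $E$ is
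therefore a $\tilde W$-invariant idempotent of $\res_AX$. By
(\ref{eq:hom}) it lifts to a natural idempotent $\varepsilon$ of $X$.
If $X$ satisfies the condition, then $(1-\varepsilon)X$ has trivial
geometric fixed points and is zero. So $X$ is a retract of
$\varepsilon\,\ind_A^{\tilde\Gamma}Y$, where $Y=\res_AX$.

On restriction to $A$, the natural map
$\ind_A^{\tilde\Gamma}Y\to\kappa^*\ind_A^\Gamma Y$ is the fold map from
a sum indexed by $\tilde W$ to a sum indexed by $W$. The group $E$
permutes the summands over each element of $W$ simply transitively.
Hence $\varepsilon\,\ind_A^{\tilde\Gamma}Y\simeq\kappa^*\ind_A^\Gamma
Y$, and its retract $X$ lies in the image.
\end{proof}

\subsection{Removing the extension class}
A map of extensions $\theta$ induces a map $\theta_0:A'\rtimes W'\to
A\rtimes W$ of split extensions.

\begin{prop}\label{prop:split}
One may choose, for every extension, a tensor equivalence
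$$\tau:\cT(\Gamma)\stackrel{\simeq}{\lra}\cT(A\rtimes W)$$
which commutes with restriction to $A$ and preserves the action of
$C_W(K)$ on $\pi_*\Phi^K$ for each cotoral $K$. For every map of
extensions there is an equivalence of tensor functors
$\tau'\theta^*\simeq\theta_0^*\tau$.
\end{prop}

\begin{proof}
Throughout, $F$ denotes a finite group of order invertible in
$\Lambda$. A homomorphism $j:F\to\Gamma$ gives two maps of extensions
$$\Gamma\stackrel{\mu_j}{\longleftarrow}A\rtimes
F\stackrel{\nu_j}{\lra}A\rtimes W,\qquad
\mu_j(a,x)=a\,j(x),\quad\nu_j(a,x)=(a,j(x)A).$$

Suppose first that $F$ maps onto $W$, with kernel $E$. Both maps are
then surjective, with kernels $\{(j(x)^{-1},x):x\in E\}$ and
$\{(1,x):x\in E\}$. Since $A$ acts trivially on each $\pi_*\Phi^K$,
Lemma \ref{lem:kernel} shows that $\mu_j^*$ and $\nu_j^*$ are fully
faithful with the same image. So there is a tensor equivalence $\tau_j$
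with $\nu_j^*\tau_j\simeq\mu_j^*$. It commutes with restriction to $A$.
Lifting elements of $C_W(K)$ to $F$ shows that it preserves their
actions.

Next we find enough such $j$. Let $A_0\subseteq A$ be the (not
necessarily closed) group of elements whose order is finite and
invertible in $\Lambda$. As $A\cong A_e\times\pi_0A$, the group $A/A_0$
is uniquely divisible by each prime invertible in $\Lambda$. Hence
$H^i(F;A/A_0)=0$ for $i>0$, for any action of $F$. The vanishing of
$H^2(W;A/A_0)$ gives an abstract subgroup $\Gamma_0\subseteq\Gamma$
which is an extension of $W$ by $A_0$. It is locally finite, and its
finite subgroups have invertible order. The vanishing of $H^1$ shows
that every $j:F\to\Gamma$ is conjugated into $\Gamma_0$ by an element
of $A$.

Choose a finite subgroup $F_0\subseteq\Gamma_0$ mapping onto $W$, and
let $\tau=\tau_{F_0}$. We claim that
\begin{equation}\label{eq:tau}
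\nu_j^*\tau\simeq\mu_j^*\qquad\mbox{for every }j:F\to\Gamma .
\end{equation}
If $F_0\subseteq F_1\subseteq\Gamma_0$ with $F_1$ finite, pulling the
defining equivalence for $\tau_{F_1}$ back to $A\rtimes F_0$ shows that
$\tau_{F_1}\simeq\tau$. So (\ref{eq:tau}) holds for the inclusion of
$F_1$, and hence for every $j$ with image in $\Gamma_0$. Conjugating
$j$ by an element of $A$ leaves $\nu_j$ unchanged and changes $\mu_j$
by an inner automorphism of $\Gamma$. This does not change $\mu_j^*$ up
to equivalence, and the claim follows.

Finally, given $\theta$, choose $j:F\to\Gamma'$ mapping onto $W'$, and
let $\theta_F:A'\rtimes F\to A\rtimes F$ be the induced map. Using
(\ref{eq:tau}) for $\theta j$ and for $j$, we find
$$\nu_j^*\theta_0^*\tau\simeq\theta_F^*\nu_{\theta j}^*\tau
\simeq\theta_F^*\mu_{\theta j}^*\simeq\mu_j^*\theta^*
\simeq\nu_j^*\tau'\theta^*.$$
Since $\nu_j^*$ is fully faithful, we may cancel it.
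\end{proof}

\section{Sheaves}\label{sec:sheaves}

For a datum $D=(A,W,\Delta)$, let $\cC(D)\subseteq\cT(A\rtimes W)$
consist of those $X$ for which $s_\alpha$ acts trivially on
$\pi_*\Phi^KX$, for all $\alpha\in\Delta$ and all cotoral subgroups $K$
of $A$ contained in $\ker\alpha$. Thus $\cC_H=\cC(D_H)$.

If $\Delta$ is not empty then $2$ is invertible, and the condition says
that the summand of $\Phi^KX$ on which $s_\alpha$ acts as $-1$ is zero.
Hence $\cC(D)$ is presentable, contains the unit, and is closed under
colimits and smash products. Since
$\Phi^K\theta^*\simeq\Phi^{\theta(K)}$, a map $\theta:D'\to D$ gives a
tensor functor $\theta^*:\cC(D)\to\cC(D')$.

\begin{defn}
Given a component structure on $\fX$, put
$$\Shv(\fX;\cC)=\colim_{n\geq n_0}\;\prod_{i\leq n}\cC(D_i),$$
with transition functors
$$(X_1,\ldots,X_{j-1})\longmapsto
(X_1,\ldots,X_{j-1},\theta_j^*X_{\pi(j)}).$$
The colimit is taken in presentably symmetric monoidal categories. The
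projections onto the $i$th factor define the {\em stalk} functor
$\Shv(\fX;\cC)\to\cC(D_i)$.
\end{defn}

One should think of $(X_1,\ldots,X_n)$ as the sheaf obtained by
spreading $X_i$ over $V_i^n$ for each $i$. The transition functor
records the subdivision (\ref{eq:split}).

Suppose that each $\cC(D_i)$ has compact unit and is generated by
dualizable objects, as will be so in our case. The compact objects are
then the dualizable ones, and the transition functors preserve them.
It follows that $\Shv(\fX;\cC)$ is compactly generated, and that its
category of compact objects is the ordinary filtered colimit of the
categories of compact objects at the finite stages
(\cite[4.4.5, 5.5.7]{HTT}, \cite[3.2.3]{HA}). In particular, for
compact $X$ and $Y$ with stalks $X_i$ and $Y_i$,
\begin{equation}\label{eq:colimhom}
[X,Y]_*=\colim_{n\gg0}\;\prod_{i\leq n}[X_i,Y_i]_* .
\end{equation}

\part{$G$-spectra}

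\section{The local theorem}\label{sec:local}

Fix a Weyl-finite subgroup $H$ with class $x$, and a small
neighbourhood $U$ of $x$.

\subsection{Restriction to the normalizer}
The element $[N/H]/|W|$ of $\pi_0^N\bS$ is an idempotent supported on
the subgroups of $H$. Its product $f$ with the restriction of $e_U$ has
support
$$\cS=\{K\subseteq H:\omega(K)\in U\}.$$
Consider the tensor functor
$$\rho=f\cdot\res^G_N:e_U\Sp^G\lra f\Sp^N .$$
It is conservative, since every subgroup $K$ with $\omega(K)\in U$ is
conjugate into $H$. Its right adjoint is $\coind_N^G$, which takes
$f\Sp^N$ into $e_U\Sp^G$ by the projection formula.

For $K\in\cS$ put $C=C_G(K)_e$ and $Q=C\cap N=N_C(T)$. For an
$N$-spectrum $Y$, the group $Q$ acts on $\Phi^KY$, and so $R_K=\pi_0Q$
acts on $\pi_*\Phi^KY$. Applying $\Phi^K$ to the counit and taking the
adjoint gives a map in $\Fun(BC,\Sp)$,
$$\beta:\Phi^K\coind_N^GY\lra\coind_Q^C\Phi^KY .$$

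\begin{lemma}\label{lem:coind}
The map $\beta$ is an equivalence for all $Y\in f\Sp^N$ and $K\in\cS$.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $Y$: the left because restriction
preserves compact objects, and the right because $C/Q$ is a finite
complex. It therefore suffices to treat $Y=f\bD(B_+)$ with $B$ an orbit
of $N$.

We have $\coind_N^G\bD(B_+)=\bD((G\times_NB)_+)$, and the counit is
restriction to the fibre $B$. For $\bD(B_+)$ itself, $\beta$ is thus
dual to the inclusion
$$C\times_QB^K\lra(G\times_NB)^K$$
of the part lying over $CN/N\subseteq(G/N)^K$.

The idempotent $f$ acts as the identity on the target of $\beta$,
because $K\in\cS$. On the source it acts by multiplication by the image
of $f\in\pi_0^N\bS=\pi_0^G\bD(G/N_+)$ in the stable cohomotopy of
$(G/N)^K$. An idempotent in the stable cohomotopy of a finite complex
is the characteristic function of a union of components, since classes
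of degree zero at every point are nilpotent. The value of this one at
$gN$ is the mark of $f$ at $g^{-1}Kg$, which is $1$ exactly when
$g^{-1}Kg\subseteq H$. By Proposition \ref{prop:group}(c) it is the
characteristic function of $CN/N$. Hence $\beta$ is an equivalence on
the summand cut out by $f$.
\end{proof}

\begin{thm}\label{thm:local}
The functor $\rho$ is fully faithful. Its image consists of those
$Y\in f\Sp^N$ such that
\begin{equation}\label{eq:star}
R_K\mbox{ acts trivially on }\pi_*\Phi^KY\mbox{ for all }K\in\cS .
\end{equation}
\end{thm}

\begin{proof}
If $Y=\rho X$ then the action of $Q$ on $\Phi^KY$ extends to the
connected group $C$, so (\ref{eq:star}) holds.

Recall Borel's observation that $C/Q$ is $\Lambda$-acyclic. The
homology of $C/T$ is free and in even degrees, of total rank $|R_K|$.
The group $R_K$ acts freely on $C/T$ with quotient $C/Q$, and its order
is invertible by Proposition \ref{prop:group}(b). So $H_*(C/Q;\Lambda)$
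is a summand of $H_*(C/T;\Lambda)$. It is therefore free and in even
degrees, of rank $\chi(C/Q)=1$.

Now suppose $Y$ satisfies (\ref{eq:star}). The spectrum
$\coind_Q^C\Phi^KY$ consists of the sections of a local system over
$C/Q$ with fibre $\Phi^KY$. Its homotopy is calculated by a spectral
sequence with finitely many columns, starting from
$H^*(C/Q;\pi_*\Phi^KY)$. The coefficients are constant by
(\ref{eq:star}), so evaluation at the base point
$\coind_Q^C\Phi^KY\to\Phi^KY$ is an equivalence. By Lemma
\ref{lem:coind}, the counit $\rho\,\coind_N^GY\to Y$ is an equivalence
on all geometric fixed points. Thus it is an equivalence, and $Y$ is in
the image.

In particular the counit is an equivalence at each $\rho X$. By the
triangle identity, $\rho$ takes the unit to an equivalence. Since
$\rho$ is conservative, the unit is an equivalence.
\end{proof}

\subsection{The stalk}
Let $\cE_H\subseteq\cT(\Gamma)$ consist of those $X$ for which $R_K$
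acts trivially on $\pi_*\Phi^{K/P}X$ for every $K$ cotoral in $H$. By
Lemma \ref{lem:roots} and Proposition \ref{prop:split}, we have
\begin{equation}\label{eq:EC}
\tau:\cE_H\simeq\cC_H,
\end{equation}
compatibly with pullback along the maps of Lemma \ref{lem:datamap}.

Put $\bS_x=\colim_{V\ni x}e_V\bS$, the colimit being over clopen
neighbourhoods. This is an idempotent algebra, and its modules form the
category $\Sp^G_x$ of spectra with isotropy in $\omega^{-1}(x)$. In
particular $\Sp^G_x$ has compact unit and is generated by dualizable
objects. Define a tensor functor
$$\gamma:\Sp^G\lra\cT(\Gamma),\qquad\gamma X=e_\Gamma\Phi^P\res^G_NX .$$
Geometric fixed points show that $\gamma X\simeq\gamma(\bS_x\wedge X)$.

\begin{cor}\label{cor:stalk}
The functor $\gamma$ induces a tensor equivalence $\Sp^G_x\simeq\cE_H$.
For finite $X$ and any $Y$ it induces an isomorphism
$$\colim_{V\ni x}e_V[X,Y]^G_*\cong[\gamma X,\gamma Y]_* .$$
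\end{cor}

\begin{proof}
If $K\in\cS$ and $\omega(K)=x$, then $KT\subseteq H$ is conjugate to
$H$ by Proposition \ref{prop:group}(a), and so equals $H$. The members
of $\cS$ lying over $x$ are therefore the cotoral subgroups of $H$. By
Theorem \ref{thm:local}, $\rho$ identifies $\Sp^G_x$ with the
$N$-spectra which have isotropy cotoral in $H$ and satisfy
(\ref{eq:star}). All these subgroups contain $P$, so $\Phi^P$
identifies this category with $\cE_H$. For finite $X$ the displayed
colimit is $[X,\bS_x\wedge Y]^G_*=[\bS_x\wedge X,\bS_x\wedge Y]^G_*$.
\end{proof}

\subsection{Spreading the stalk}

\begin{prop}\label{prop:spread}
There is a tensor functor $\lambda:\cE_H\to e_U\Sp^G$ with
$\gamma\lambda\simeq\mathrm{id}$.

Suppose $H'\subseteq H$ is Weyl-finite, with a small neighbourhood
$U'\subseteq U$, and let $\theta:\Gamma'\to\Gamma$ be the induced map.
Then $e_{U'}\lambda\simeq\lambda'\theta^*$ as tensor functors.
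\end{prop}

\begin{proof}
For $K\in\cS$ and a $\Gamma$-spectrum $X$ we have
$$\Phi^K(f\cdot\infl_\Gamma^NX)\simeq\Phi^{KP/P}X .$$
By Proposition \ref{prop:group}, $KP$ is cotoral in $H$ and has the
same centralizer as $K$. The first fact shows that
$f\cdot\infl_\Gamma^N:\cT(\Gamma)\to f\Sp^N$ preserves the unit, and so
is a tensor functor. The second shows that it takes $\cE_H$ to spectra
satisfying (\ref{eq:star}). By Theorem \ref{thm:local} there is a
tensor functor $\lambda$ with
$$\rho\lambda\simeq f\cdot\infl_\Gamma^N .$$
The cotoral subgroups of $H$ lie in the support of $f$, so
$\gamma\lambda X\simeq e_\Gamma\Phi^P(f\cdot\infl_\Gamma^NX)\simeq X$.

For the second statement, note that $\cS'\subseteq\cS$. Hence
$$\rho'(e_{U'}\lambda X)\simeq f'\cdot\res^N_{N'}\rho\lambda X
\simeq f'\cdot\res^N_{N'}\infl_\Gamma^NX
\simeq f'\cdot\infl_{\Gamma'}^{N'}\theta^*X
\simeq\rho'\lambda'\theta^*X .$$
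These are equivalences of tensor functors, and $\rho'$ is fully
faithful.
\end{proof}

\section{Assembly}\label{sec:assembly}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\fX\subseteq\Phi G$ be clopen, with the component structure of
Subsection \ref{subsec:dissect}. By (\ref{eq:EC}) we may form
$\Shv(\fX;\cC)$ using the categories $\cE_{H_i}$. Here and below no
higher coherence is required: a map of sequential diagrams is specified
by its components and one homotopy for each square.

Write $\gamma_i$ and $\lambda_i$ for the functors belonging to $H_i$
and $U_i$. For $n\geq n_0$ define a tensor functor
$$\Theta_n:\prod_{i\leq n}\cE_{H_i}\lra
\prod_{i\leq n}e_{V_i^n}\Sp^G=e_{\fX}\Sp^G,\qquad
\Theta_n(X_1,\ldots,X_n)=\bigoplus_{i\leq n}e_{V_i^n}\lambda_iX_i .$$
By (\ref{eq:split}) and Proposition \ref{prop:spread}, these are
compatible with the transition functors. They define a tensor functor
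$$\Theta:\Shv(\fX;\cC)\lra e_{\fX}\Sp^G .$$
Since $\gamma_i\lambda_i\simeq\mathrm{id}$, the composite
$\gamma_i\Theta$ is the $i$th stalk functor. By Corollary
\ref{cor:stalk} each $\cE_{H_i}$ has compact unit and is generated by
dualizable objects. So (\ref{eq:colimhom}) applies, and $\Theta$
preserves compact objects.

{\em Full faithfulness.} For compact $X$ and $Y$, consider
$$\Theta:[X,Y]_*\lra[\Theta X,\Theta Y]^G_* .$$
By (\ref{eq:functions}) this is a map of modules over $C(\fX,\Lambda)$.
Localize at $x_i$, that is, apply the exact functor
$M\mapsto\colim_ne_{V_i^n}M$. The source becomes $[X_i,Y_i]_*$ by
(\ref{eq:colimhom}). The target becomes
$[\gamma_i\Theta X,\gamma_i\Theta Y]_*=[X_i,Y_i]_*$ by Corollary
\ref{cor:stalk}, and the map becomes the identity. Since $\fX$ is
compact, a module all of whose localizations vanish is zero. Hence
$\Theta$ is fully faithful on compact objects. It preserves colimits
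and compact objects, so it is fully faithful.

{\em Essential surjectivity.} It now suffices to show that an object
$Y$ of $e_\fX\Sp^G$ which is right orthogonal to the image is zero. Let
$X\in\cE_{H_i}$ be compact. The objects $e_{V_i^n}\lambda_iX$ lie in the
image, so Corollary \ref{cor:stalk} gives
$$[X,\gamma_iY]_*=\colim_n\,[e_{V_i^n}\lambda_iX,Y]^G_*=0 .$$
Thus $\gamma_iY=0$ for all $i$. Every $K$ with $\omega(K)\in\fX$ is
conjugate to a cotoral subgroup of some $H_i$. So all geometric fixed
points of $Y$ vanish, and $Y=0$. \qed

\begin{remark}\label{rem:sharp}
Suppose $p$ divides $|W_G(H)|$ for a Weyl-finite $H$. Then $H$ is
normal of index $p$ in a subgroup $L$, which is Weyl-finite because
$\fg^L\subseteq\fg^H\subseteq\fh$. The marks at $H$ and $L$ agree mod
$p$. Unless $p$ is inverted, no idempotent separates the points $(H)$
and $(L)$, so $G$-spectra do not decompose over the clopen subsets of
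$\Phi G$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:maps}}
Use the theorem and (\ref{eq:colimhom}). The $j$th transition map of
that colimit is split by projection, and has cokernel $[X_j,Y_j]_*$. So
$[X,Y]^G_*\cong\bigoplus_i[\gamma_iX,\gamma_iY]_*$, and
(\ref{eq:hom}) identifies the summands. \qed

\subsection{Proof of Corollary \ref{cor:adams}}
By Lemma \ref{lem:pi0}, the $q$th power map of each $A_H$ is onto.
Together with the identity of $W_H$, it is a map of data $[q]:D_H\to
D_H$. These maps commute with all the $\theta_j$. The functors $[q]^*$
therefore define a tensor endofunctor of $\Shv(\Phi G;\cC)$ which acts
as $[q]^*$ on each stalk. Let $\Psi^q$ be the corresponding endofunctor
of $\Sp^G$.

Up to conjugacy, a given $K$ is cotoral in some $H=H_i$. Then $\Phi^KX$
is $\Phi^{K/P}$ of the stalk of $X$ at $H$. Since $H=KT$, the commutator
subgroup of $K$ is $P$, and so $[q](K/P)=K^{(q)}/P$. This gives the
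first formula. For the second take $H=\bT$, where the restriction of
the stalk to $A_H=\bT$ is $\res^G_\bT X$. \qed

\section{Examples}\label{sec:examples}

\subsection{Blocks with finite Weyl groups}\label{subsec:wf}
If $A_H$ is finite there are no roots, the only cotoral subgroup of
$A_H$ is $A_H$ itself, and $\cC_H=\Fun(BW_H,\Sp)$. For finite $G$ we
recover the classical splitting.

The blocks $\fX$ of \cite{Gwf} are closed under passage to cotoral
subgroups and consist of Weyl-finite subgroups, so all their groups
$A_H$ are finite. We obtain a symmetric monoidal equivalence
$$e_\fX\Sp^G\simeq\colim_n\prod_{i\leq n}\Fun(BW_{H_i},\Sp)$$
with Weyl-equivariant sheaves of spectra, already over $\Z[1/|G|]$.

For $\Lambda=\Q$, the additive category
$\cP=\colim_n\prod_{i\leq n}\mathrm{rep}_\Q(W_{H_i})$ consists of compact
generators, with maps only in degree $0$. By Morita theory \cite{SS} the
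block is the derived category of the category $\cA$ of additive
presheaves on $\cP$. This is the category of equivariant sheaves of
\cite{Gwf}. Indeed, the sheaf of maps from an object $M$ of $\cP$ to an
equivariant sheaf $F$ has stalks $\mathrm{Hom}_{W_x}(M_x,F_x)$, so the
objects of $\cP$ are small projective generators there.

Since $\cP$ is a countable union of semisimple categories, a subobject
in $\cA$ of an object of $\cP$ is a countable ascending union of direct
summands, and is projective. Thus $\cA$ has injective dimension at most
$1$. This sharpens the bound in \cite{Gwf}, and shows that the equality
with the Cantor--Bendixson rank stated there needs correcting when that
rank exceeds $1$.

\subsection{The groups $O(2)$ and $Pin(2)$}
Both have order $2$. In each case $\Phi G$ consists of the circle,
which is isolated, and a sequence of finite subgroups converging to
$G$. The datum at the circle is the same for the two groups: $W$ has
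order $2$, acts by inversion, and there are no roots. The stalks at the
finite subgroups are $\Fun(BC_2,\Sp)$, and the stalk at $G$ is $\Sp$.
The transition functors give a spectrum the trivial action. Using the
same dissection for both groups, we find
$$\Sp^{O(2)}[1/2]\simeq\Sp^{Pin(2)}[1/2]$$
as symmetric monoidal categories.

\subsection{The group $SO(3)$}
Here $|G|=6$. The subgroups $SO(3)$, $A_5$ and $\Sigma_4$ each
contribute a factor $\Sp$; there is no need to invert $5$. The
subgroups $A_4$ and $C_2\times C_2$ contribute $\Fun(BC_2,\Sp)$ and
$\Fun(B\Sigma_3,\Sp)$. The larger dihedral groups and $O(2)$ contribute
sheaves on a convergent sequence, as above. The roots at $SO(2)$ are
faithful characters. So the remaining factor consists of the
$O(2)$-spectra with isotropy in $SO(2)$ for which a reflection acts
trivially on the underlying non-equivariant homotopy groups.

\subsection{A mixed block}
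Let $G$ be the normalizer of the maximal torus in $U(2)$, whose top
block is studied rationally in \cite{Gmixed}. The quotient by the
centre is $O(2)$, and a neighbourhood of $(G)$ in $\Phi G$ consists of
$G$ and the inverse images $H_n$ of the large dihedral groups. There
are no roots. We have $A_G\cong SO(2)\times C_2$, with trivial Weyl
group, while $A_{H_n}$ is $1$-dimensional and $W_{H_n}$ has order $2$.
The block is a category of sheaves over a convergent sequence, and each
stalk is a category of spectra for a $1$-dimensional group.

\end{document}
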